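\documentclass[a4paper,10pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[divide={2.5cm,*,2.5cm}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\He}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ff}{\mathfrak{F}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\Kac}{\mathbf{K}_{\mathrm{ac}}}
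\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\title{Pro-$p$ Iwahori-Hecke modules in rank one and torsion sheaves on chains of projective lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\He$ be the mod-$p$ pro-$p$ Iwahori-Hecke algebra of $\GL_2$, $\PGL_2$ or $\SL_2$ over a
non-archimedean local field of odd residue characteristic $p$. We give a short proof of Dupr\'e's
theorem comparing the Gorenstein homotopy category of $\He$ with the singularity category of a scheme
built from chains of projective lines. We deduce it from an equivalence of abelian categories of
torsion sheaves, which amounts to inverting the power series $x/(1+x^2)$. Neither of the two
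triangulated categories has to be computed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an odd prime $p$, put $k=\overline{\F}_p$, and let $\Ff$ be a non-archimedean local field whose
residue field $\F_q$ has characteristic $p$. Let $\G$ be one of $\GL_2$, $\PGL_2$, $\SL_2$, and let
$\He$ be the pro-$p$ Iwahori-Hecke algebra of $\G(\Ff)$ over $k$. Ollivier and Schneider \cite{OS14}
proved that $\He$ is Gorenstein. Hovey's theory \cite{Hov02} therefore attaches to it a triangulated
category $\Ho(\He)$, in which the modules of finite projective dimension become zero.

For $\G=\GL_2$ and $\Ff/\mathbb{Q}_p$ finite, Gro{\ss}e-Kl\"onne \cite{GK20} constructed a bijection
$M\mapsto V(M)$ from simple supersingular $\He$-modules to irreducible two-dimensional Galois
representations over $k$. The semisimple two-dimensional representations are the $k$-points of a
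scheme $X_{q,\GL_2}$ built from chains of projective lines \cite{DEG22,PS25}, and P\'epin and Schmidt
\cite{PS25} realised this bijection by a morphism $L$ from the spectrum of the centre of $\He$ to
$X_{q,\GL_2}$. Dupr\'e \cite{Dup26} defined schemes $X_{q,\G}$ for the other two groups and lifted the
correspondence to Krause's singularity categories \cite{Kra05}. The purpose of this note is to give a
simpler proof of his main result.

\begin{mainthm}[{\cite[Theorem B]{Dup26}}]
There is a triangulated functor $\LL_{\G,*}\colon\Ho(\He)\to\Sing(X_{q,\G})$, and it is an equivalence
for $\G=\GL_2$ and $\G=\PGL_2$. The rule $M\mapsto\Supp\LL_{\G,*}(M)$ defines a map
\[
\left\{\substack{\text{simple supersingular $\He$-modules}\\ \text{of infinite projective dimension}}\right\}_{/\cong}
\longrightarrow\{\text{singular $k$-points of $X_{q,\G}$}\}
\]
with the following properties.
\begin{enumerate}
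\item For $\G=\GL_2$ or $\PGL_2$ it is bijective. If moreover $\Ff$ is a finite extension of
$\mathbb{Q}_p$, it sends $M$ to $V(M)$.
\item For $\G=\SL_2$ it is surjective, and its fibres are $L$-packets in the sense of \cite{Koz16}.
\end{enumerate}
\end{mainthm}

The main point is that pushing forward along $L$ is an equivalence of singularity categories. Where $L$
is a Zariski cover, the proof in \cite{Dup26} uses a gluing statement derived from Krause's
recollement. On the other charts it first computes the singularity category of a node, by way of the
Ollivier-Schneider resolutions, transferred model structures and a classification of all modules over a
finite Hecke algebra. It then follows generators through $L$ and extends the resulting Quillen
equivalence to Laurent polynomial rings. For $\SL_2$ it evaluates the functor using an explicit
description of $\Ho(\He)$.

We replace all of these steps by one argument. Up to homotopy, an acyclic complex of injectives consists
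of sheaves supported on the singular locus (Lemma \ref{torsion}). On such sheaves $L_*$ is an invertible
change of variables, so it is already an equivalence of abelian categories (Proposition \ref{push}).
This treats all charts and all three groups at once, and the same lemma computes the supports. The
blocks of $\He$ which do not contribute are group algebras, to which Maschke's averaging argument
applies (Lemma \ref{nonnodal}). The explicit description of $\Ho(\He)$ in \cite[Theorem A]{Dup26} is a
separate result, which we neither use nor reprove.

The principle that singularity categories depend only on the formal neighbourhood of the singular locus
is due to Orlov \cite{Orl11}. He proved it for the small singularity categories, up to direct summands,
also starting from torsion sheaves. Lemma \ref{torsion} is an elementary form of a known fact about
the large categories; compare \cite[\S6]{Kra05}, \cite{Ste14} and \cite{IK20}. The matrix description of
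the blocks for $\GL_2$ is due to Vign\'eras \cite{Vig04}, and the spherical modules are those of
\cite{PS23} and, for $\SL_2$, of \cite{Dup26}. What we add is the observation that these ideas suffice.
From \cite{Dup26} we take only definitions. As in that paper, the identification of a point of
$X_{q,\GL_2}$ with $V(M)$ rests on a theorem of P\'epin and Schmidt, quoted as Theorem \ref{PS} below.

\subsection*{Conventions and notation}
Modules are left modules and sheaves are quasi-coherent. Put $C=k[z^{\pm1}]$ if $\G=\GL_2$. In the other
two cases put $C=k$ and $z=1$. Throughout,
\[
R=C[x,y]/(xy).
\]
The singular locus of a scheme $X$ is denoted by $X^\sg$.

\section{Preliminaries}

\subsection{Hecke algebras and supersingular modules}\label{hecke}
Let $\mathbf{T}$ be the diagonal torus of $\G$ and $\TT=\mathbf{T}(\F_q)$. Write $\alpha$ and
$\alpha^\vee$ for the positive root and coroot, and $s$ for the reflection. We use the
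Iwahori-Matsumoto presentation \cite[Theorem 1]{Vig05}. The algebra $\He$ is generated by $k[\TT]$, two
elements $T_0,T_1$ and, if $\G\neq\SL_2$, a unit $U$. The defining relations are
\[
T_i\,t=t^s\,T_i,\qquad T_i^2=T_i\sum_{a\in\F_q^\times}\alpha^\vee(a),\qquad
Ut=t^sU,\qquad UT_i=T_{1-i}U\qquad(t\in\TT),
\]
together with $U^2=1$ for $\PGL_2$. A basis is given by the products $t\,w\,U^m$. Here $t\in\TT$, $w$ is
a possibly empty alternating word in $T_0,T_1$, and $m$ runs through $\Z$, $\{0,1\}$ or $\{0\}$ for
$\GL_2$, $\PGL_2$ or $\SL_2$ respectively.

Each character $\xi\colon\TT\to k^\times$ gives an idempotent $e_\xi\in k[\TT]$, and moving $T_i$ or $U$
past $e_\xi$ turns it into $e_{\xi^s}$. For an orbit $\gamma=\{\xi,\xi^s\}$ the idempotent
$e_\gamma=\sum_{\xi'\in\gamma}e_{\xi'}$ is thus central, and $\He$ is the product of the \emph{blocks}
$\He_\gamma=e_\gamma\He$. We call $\gamma$ \emph{nodal} if $\xi\circ\alpha^\vee\neq1$, and write $\N$
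for the set of nodal orbits. In $\He_\gamma$ the quadratic relations read
\[
T_i^2=0\quad(\gamma\in\N),\qquad\qquad T_i^2=-T_i\quad(\gamma\notin\N).
\]
We have $\xi/\xi^s=\xi\circ\alpha^\vee\circ\alpha$. So an orbit which is not nodal has one element. If
$\G\neq\SL_2$, then $\alpha\colon\TT\to\F_q^\times$ is onto and every nodal orbit has two elements.

The simple supersingular modules of a nodal block $\He_\gamma$ are its simple modules killed by $T_0$
and $T_1$. They are as follows.
\begin{itemize}
\item For $\G\neq\SL_2$ there is one module $M_{\gamma,\lambda}$ for each $k$-point $z=\lambda$ of
$\Spec C$. It is two-dimensional, $\TT$ acts by $\xi\oplus\xi^s$, and $U^2$ acts by $\lambda$.
\item For $\G=\SL_2$ there is one character $\chi_\xi$ for each $\xi\in\gamma$, on which $\TT$ acts by
$\xi$. An \emph{$L$-packet} is an orbit of characters under conjugation by the element $U$ of the Hecke
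algebra of $\GL_2$ \cite[Definition 6.4]{Koz16}. The packet of $\chi_\xi$ is therefore
$\{\chi_\xi,\chi_{\xi^s}\}$.
\end{itemize}

\subsection{Gorenstein rings and homotopy categories}\label{gor}
Let $\Lambda$ be a Gorenstein ring, such as $\He$, $\He_\gamma$, $R$ or a localisation of $R$. A
$\Lambda$-module has finite projective dimension exactly when it has finite injective dimension, and is
then called \emph{trivial}. The category $\Ho(\Lambda)$ arises from $\Mod(\Lambda)$ by inverting the
monomorphisms with trivial cokernel and the epimorphisms with trivial kernel. Its zero objects are the
trivial modules \cite[\S\S8--9]{Hov02}.

Let $\Kac(\Inj\Lambda)$ be the homotopy category of acyclic complexes of injective modules. Taking
cycles in degree zero is a triangle equivalence $Z^0\colon\Kac(\Inj\Lambda)\to\Ho(\Lambda)$; see
\cite[\S7]{Kra05} or \cite[\S3.1]{Bec14}. We denote a quasi-inverse by $c$. An exact functor between
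such module categories which preserves injectives also preserves trivial modules, so it descends to
$\Ho$. Applied termwise it acts on $\Kac(\Inj)$, and it commutes with $Z^0$. Hence the induced functor
is triangulated and commutes with $c$.

\section{The blocks of $\He$}

We first discard the blocks which are not nodal.

\begin{lem}\label{nonnodal}
If $\gamma\notin\N$, then $\He_\gamma$ has global dimension at most $2$.
\end{lem}

\begin{proof}
The elements of $\TT$ are scalars in $\He_\gamma$. As $p$ is odd, we may replace the generators $T_i$ by
$s_i=1+2T_i$. The relations become $s_i^2=1$ and $Us_i=s_{1-i}U$, with $U^2=1$ for $\PGL_2$ and with $U$
omitted for $\SL_2$. These present the extended affine Weyl group $W=Q\rtimes\Z/2\Z$, where $Q$ is the
cocharacter lattice of $\mathbf{T}$. Thus $\He_\gamma\cong k[W]$. Any $k[W]$-module $M$ is a direct
summand of $k[W]\otimes_{k[Q]}M$, via $m\mapsto\frac12(1\otimes m+s_0\otimes s_0m)$. The latter module
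has projective dimension at most $2$, because $k[Q]$ is a Laurent polynomial ring in at most two
variables.
\end{proof}

Now fix $\gamma\in\N$ and a representative $\xi\in\gamma$. We define a functor
$F_\gamma\colon\Mod(\He_\gamma)\to\Mod(R)$.

\subsection{The cases $\G=\GL_2$ and $\G=\PGL_2$}
Write $e=e_\xi$.

\begin{lem}[{cf.\ \cite[\S2]{Vig04}}]\label{GL}
There is an isomorphism $R\cong e\He e$ given by $x\mapsto eT_0U$, $y\mapsto eT_1U$, $z\mapsto eU^2$.
The functor $F_\gamma(M)=eM$ is an equivalence, and $F_\gamma(M_{\gamma,\lambda})\cong R/(x,y,z-\lambda)$.
\end{lem}

\begin{proof}
Since $\xi\neq\xi^s$, the ring $e\He e$ has as a basis the elements $ewU^m$ with $\ell(w)+m$ even, where
$\ell$ is word length. The element $U^2$ is central, and $e(T_iU)(T_{1-i}U)=eT_i^2U^2=0$. Moreover
$(eT_iU)^n=ewU^n$, where $w$ is the alternating word of length $n$ starting with $T_i$. So the map is
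well defined and takes the monomial basis of $R$ bijectively to the above basis. Next,
$e_\gamma=e+UeU^{-1}$ is a sum of two conjugate orthogonal idempotents. Hence $\He_\gamma\cong M_2(R)$
and $F_\gamma$ is the Morita equivalence. Finally, $eM_{\gamma,\lambda}$ is a line on which $x,y,z$ act
by $0,0,\lambda$.
\end{proof}

In particular $R$ is identified with the centre of $\He_\gamma$, and $(x,y,z-\lambda)$ is the kernel of
the central character of $M_{\gamma,\lambda}$.

\subsection{The case $\G=\SL_2$}
Let $\M_\gamma=v_1R\oplus v_2R$ be free of rank two over $R$. We let $t\in\TT$, $T_0$ and $T_1$ act by
the matrices
\[
\begin{pmatrix}\xi(t)&0\\0&\xi^s(t)\end{pmatrix},\qquad
\begin{pmatrix}0&x\\y&0\end{pmatrix},\qquad
\begin{pmatrix}0&y\\x&0\end{pmatrix}.
\]
These satisfy the relations of $\He_\gamma$, also when $\xi=\xi^s$, so $\M_\gamma$ is an
$(\He_\gamma,R)$-bimodule.

\begin{lem}\label{SL}
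The functor $F_\gamma=\Hom_{\He_\gamma}(\M_\gamma,-)$ is exact and preserves injectives. For
$\chi\in\{\chi_\xi,\chi_{\xi^s}\}$, the module $F_\gamma(\chi)$ is non-zero and is killed by $(x,y)$.
\end{lem}

\begin{proof}
The two alternating words of length $n\geq1$ send $v_j$ to $v_{j+n}x^n$ and $v_{j+n}y^n$, with indices
read modulo $2$. So the elements $wv_j$ run exactly once through the monomial basis of $\M_\gamma$. It
follows that $(a,b)\mapsto av_1+bv_2$ is an isomorphism $\He e_\xi\oplus\He e_{\xi^s}\to\M_\gamma$.
Hence $F_\gamma$ is exact and $F_\gamma(\chi)\neq0$. It preserves injectives because its left adjoint
$\M_\gamma\otimes_R-$ is exact. A homomorphism $\M_\gamma\to\chi$ kills every $wv_j$ with $w$ non-empty,
and these elements span $\M_\gamma\cdot(x,y)$.
\end{proof}

\section{The singularity category of $X_{q,\G}$}

\subsection{Singularity categories}\label{sing}
Let $X$ be a separated scheme of finite type over $k$. Its \emph{singularity category} is
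$\Sing(X)=\Kac(\Inj\QCoh(X))$. Every complex of injectives is the direct sum of a contractible complex
and a homotopically minimal one, and the latter depends up to isomorphism only on the homotopy type
\cite[Appendix B]{Kra05}. The \emph{support} of an object of $\Sing(X)$ is the union of the supports of
the terms of this minimal complex. In particular, if a non-zero object is represented by a complex whose
terms are supported at a closed point $P$, then its support is $\{P\}$.

We use the structure of injective sheaves \cite[II.7.17--18]{Har66}. A sheaf is injective in $\QCoh(X)$
if and only if its stalks are injective, if and only if it is a direct sum of sheaves $J(P)$ with
$P\in X$. Here $J(P)$ is the direct image of the injective hull of the residue field along
$\Spec\mathcal{O}_{X,P}\to X$.

Let $S\subseteq X$ be closed, with open complement $j\colon X\setminus S\to X$. Write $\QCoh_S(X)$ for
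the category of sheaves supported in $S$, and $\Gamma_S$ for the subsheaf of sections supported in $S$.
If $P\in S$, then $J(P)$ is supported in $S$. If $P\notin S$, then $J(P)=j_*j^*J(P)$. Hence for every
injective sheaf $E$ the natural sequence
\begin{equation}\label{split}
0\to\Gamma_SE\to E\to j_*j^*E\to0
\end{equation}
is split exact. In particular, $\Gamma_SE$ is injective.

\begin{lem}\label{torsion}
Let $E$ be an acyclic complex of injectives on $X$ whose stalk $E_P$ is contractible for all
$P\notin S$. Then $\Gamma_SE\to E$ is a homotopy equivalence. If $S=X^\sg$, then the condition on the
stalks always holds.
\end{lem}

\begin{proof}
An acyclic complex of injectives is contractible exactly when all its cycles are injective, and this can
be tested on stalks. So $j^*E$ is contractible, and hence so is $j_*j^*E$. The first claim now follows
from the termwise split sequence \eqref{split}. If $\mathcal{O}_{X,P}$ is regular of dimension $d$, then
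each module of cycles of $E_P$ is a $d$-th cosyzygy, and so is injective.
\end{proof}

\begin{cor}\label{local}
The inclusion $\QCoh_{X^\sg}(X)\subseteq\QCoh(X)$ induces an equivalence
\[
\Kac(\Inj\QCoh_{X^\sg}(X))\xrightarrow{\ \simeq\ }\Sing(X).
\]
\end{cor}

\begin{proof}
Put $S=X^\sg$. An injective object of $\QCoh_S(X)$ embeds in an injective sheaf $E$, hence in
$\Gamma_SE$, and it splits off from the latter. So the injective objects of $\QCoh_S(X)$ are precisely
the injective sheaves supported in $S$. The left side is thus a full subcategory of the right side. By
Lemma \ref{torsion} it contains every object up to isomorphism.
\end{proof}

\subsection{The chains of projective lines}\label{chains}
We recall the definitions from \cite[\S\S4, 6, 7]{PS25} and \cite[\S4.2]{Dup26}. A \emph{chain} is a row
of projective lines over $k$ in which the point $\infty$ of each line is glued to the point $0$ of the
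next. For each character $\eta$ of the group of $\F_q$-points of the centre of $\G$, take a chain with
one node for each $\gamma\in\N$ that restricts to $\eta$. Call the chain even or odd according as
$\eta(-1)=1$ or $-1$. Explicitly:
\begin{itemize}
\item for $\GL_2$ there are $q-1$ chains, the even ones with $\frac{q-1}{2}$ lines and the odd ones with
$\frac{q+1}{2}$;
\item for $\PGL_2$ there is one even chain, with $\frac{q-1}{2}$ lines;
\item for $\SL_2$ there is an even chain with $\lfloor\frac{q+3}{4}\rfloor$ lines and an odd chain with
$\lceil\frac{q+3}{4}\rceil$.
\end{itemize}
The scheme $X=X_{q,\G}$ is the product of the disjoint union of these chains with $\Spec C$. The node
labelled by $\gamma$ gives an open subscheme $V_\gamma=\Spec C[u,v]/(uv)$ of $X$. Here $u$ is the
reciprocal of the standard coordinate on the line to the left of the node, and $v$ is the standard
coordinate on the line to its right.

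Put $Y=\bigsqcup_{\gamma\in\N}\Spec R$. The morphism $L\colon Y\to X$ is obtained by base change from
$k$ to $C$. On the copy indexed by $\gamma$, it maps the $x$-axis to the line on the left of the node
$\gamma$ and the $y$-axis to the line on its right, by
\begin{equation}\label{L}
u=f_\gamma(x),\qquad v=g_\gamma(y),\qquad\text{where}\quad
f_\gamma(t),\,g_\gamma(t)\in\Bigl\{t,\ \frac{t}{1+t^2}\Bigr\}.
\end{equation}
The second formula is used for the two end lines of each odd chain and, for $\SL_2$, also for the right
end line of the even chain. Thus $L$ restricts to an isomorphism $Y^\sg\to X^\sg$, both sides being
$\N\times\Spec C$, and it maps $Y\setminus Y^\sg$ into $X\setminus X^\sg$.

The order of the nodes and the representatives $\xi\in\gamma$ are chosen as in the references above.
These choices matter only for the next statement. In it, $X_{q,\GL_2}(k)$ is identified with the set of
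semisimple two-dimensional Galois representations by \cite[Theorem 4.5.1]{PS25}, and $Y$ is viewed as a
union of components of the spectrum of the centre of $\He$.

\begin{thm}[{P\'epin-Schmidt, \cite[Theorem 8.9]{PS25}}]\label{PS}
Let $\G=\GL_2$ and let $\Ff/\mathbb{Q}_p$ be finite. If $M$ is a simple supersingular $\He$-module with
central character $P\in Y(k)$, then $L(P)=V(M)$.
\end{thm}

\subsection{From Hecke modules to sheaves}
The power series $f_\gamma$ and $g_\gamma$ have the form $t+O(t^2)$, so they are invertible under
composition. This fact gives the key step.

\begin{prop}\label{push}
Applying $L_*$ termwise defines a triangle equivalence $\Sing(Y)\to\Sing(X)$.
\end{prop}

\begin{proof}
The morphism $L$ is affine, since $Y$ is affine and $X$ is separated. It is also flat. Indeed, before
base change to $C$ it induces an isomorphism of completed local rings at each node, and elsewhere it is a
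non-constant map of smooth curves. So $L_*$ is exact and preserves injectives, and the functor is
defined. By Corollary \ref{local}, it suffices to show that
\[
L_*\colon\QCoh_{Y^\sg}(Y)\to\QCoh_{X^\sg}(X)
\]
is an equivalence.

A sheaf supported in $X^\sg$ is the direct sum of its parts on the components of $X^\sg$, and the part
indexed by $\gamma$ is extended by zero from $V_\gamma$. Such a sheaf is therefore the same as a family,
indexed by $\gamma\in\N$, of triples $(N,u,v)$. Here $N$ is a $C$-module and $u,v$ are locally nilpotent
endomorphisms of $N$ with $uv=vu=0$. Sheaves supported in $Y^\sg$ have the same description. By
\eqref{L}, the functor $L_*$ is
\[
(N,x,y)\longmapsto(N,f_\gamma(x),g_\gamma(y)).
\]
Power series can be evaluated on locally nilpotent endomorphisms, so substituting into the compositional
inverses of $f_\gamma$ and $g_\gamma$ gives an inverse functor.
\end{proof}

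Let $F\colon\Mod(\He)\to\prod_{\gamma\in\N}\Mod(R)=\QCoh(Y)$ be the functor
$M\mapsto(F_\gamma(e_\gamma M))_\gamma$. It is exact and preserves injectives by Lemmas \ref{GL} and
\ref{SL}. By \S\ref{gor} we obtain a triangulated functor
\[
\LL_{\G,*}\colon\ \Ho(\He)\xrightarrow{\ F\ }\prod_{\gamma\in\N}\Ho(R)
\xrightarrow[\simeq]{\ c\ }\Sing(Y)\xrightarrow[\simeq]{\ L_*\ }\Sing(X).
\]

\begin{rem}
This is the functor of \cite{Dup26}. For $\G\neq\SL_2$, the functor $F_\gamma$ is inverse to tensoring
with the spherical module $\He e_\xi\cong R^2$. For $\SL_2$, the bimodule $\M_\gamma$ is the affine
spherical module. In \cite{Dup26} the source of $L$ also has a smooth component for each orbit which is
not nodal. We have omitted these components, as their singularity categories vanish.
\end{rem}

\begin{proof}[Proof of the Main Theorem]
We have $\Ho(\He)=\prod_\gamma\Ho(\He_\gamma)$, and the factors with $\gamma\notin\N$ vanish by Lemma
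\ref{nonnodal}. For $\G\neq\SL_2$ each $F_\gamma$ is an equivalence by Lemma \ref{GL}, and hence so is
$\LL_{\G,*}$.

Now let $\G$ be any of the three groups and let $M$ be a simple supersingular module. If its block is
not nodal, then $M$ has finite projective dimension by Lemma \ref{nonnodal}. Suppose that its block is
$\He_\gamma$ with $\gamma\in\N$. By Lemmas \ref{GL} and \ref{SL}, $N=F(M)$ is a non-zero direct sum of
copies of the residue field at a point $P_M\in Y^\sg(k)$. This point is $(\gamma,\lambda)$ if
$M=M_{\gamma,\lambda}$, and it is the node $\gamma$ if $\G=\SL_2$. The local ring at $P_M$ is not
regular, so $N$ has infinite projective dimension. Hence $M$ has infinite projective dimension and
$\LL_{\G,*}(M)\neq0$.

Put $E=c(N)$. Localisation is exact and preserves injectives, so by \S\ref{gor} we have
$E_P\simeq c(N_P)=0$ for every $P\neq P_M$. Lemma \ref{torsion} with $S=\{P_M\}$ shows that
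$\LL_{\G,*}(M)$ is represented by $L_*\Gamma_SE$, whose terms are supported at $L(P_M)$. As this object
is non-zero, \S\ref{sing} gives
\[
\Supp\LL_{\G,*}(M)=\{L(P_M)\}.
\]

The simple supersingular modules of infinite projective dimension are thus exactly those listed in
\S\ref{hecke}. By that list, $M\mapsto P_M$ is a bijection onto $Y^\sg(k)$ if $\G\neq\SL_2$. If
$\G=\SL_2$, it is a surjection whose fibres are the $L$-packets $\{\chi_\xi,\chi_{\xi^s}\}$. Since $L$
maps $Y^\sg$ isomorphically onto $X^\sg$, this proves (ii) and the first claim of (i).

Finally let $\Ff/\mathbb{Q}_p$ be finite. For $\GL_2$ the point $P_M$ is the central character of $M$, so
$L(P_M)=V(M)$ by Theorem \ref{PS}. For $\PGL_2$, the representation $V(M)$ is by definition that of the
inflation of $M$ to the Hecke algebra of $\GL_2$. The morphism $L$ for $\PGL_2$ is the part $\eta=1$,
$z=1$ of the morphism $L$ for $\GL_2$, and inflation does not change the point $P_M$. So $L(P_M)=V(M)$ in
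this case too.
\end{proof}

\begin{thebibliography}{DEG22}

\bibitem[Bec14]{Bec14} H.~Becker, \emph{Models for singularity categories}, Adv. Math. 254 (2014).

\bibitem[DEG22]{DEG22} A.~Dotto, M.~Emerton and T.~Gee, \emph{Localization of smooth $p$-power torsion
representations of $\GL_2(\mathbb{Q}_p)$}, preprint, 2022.

\bibitem[Dup26]{Dup26} N.~Dupr\'e, \emph{Pro-$p$ Iwahori-Hecke modules in semisimple rank one and
singularity categories}, arXiv:2604.11235.

\bibitem[GK20]{GK20} E.~Gro{\ss}e-Kl\"onne, \emph{Supersingular Hecke modules as Galois representations},
Algebra Number Theory 14 (2020).

\bibitem[Har66]{Har66} R.~Hartshorne, \emph{Residues and duality}, Lecture Notes in Math. 20, Springer,
1966.

\bibitem[Hov02]{Hov02} M.~Hovey, \emph{Cotorsion pairs, model category structures, and representation
theory}, Math. Z. 241 (2002).

\bibitem[IK20]{IK20} S.~B.~Iyengar and H.~Krause, \emph{The Nakayama functor and its completion for
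Gorenstein algebras}, arXiv:2010.05676.

\bibitem[Koz16]{Koz16} K.~Kozio{\l}, \emph{Pro-$p$-Iwahori invariants for $\SL_2$ and $L$-packets of
Hecke modules}, Int. Math. Res. Not. (2016).

\bibitem[Kra05]{Kra05} H.~Krause, \emph{The stable derived category of a noetherian scheme}, Compos.
Math. 141 (2005).

\bibitem[OS14]{OS14} R.~Ollivier and P.~Schneider, \emph{Pro-$p$ Iwahori-Hecke algebras are Gorenstein},
J. Inst. Math. Jussieu 13 (2014).

\bibitem[Orl11]{Orl11} D.~Orlov, \emph{Formal completions and idempotent completions of triangulated
categories of singularities}, Adv. Math. 226 (2011).

\bibitem[PS23]{PS23} C.~P\'epin and T.~Schmidt, \emph{Generic and mod $p$ Kazhdan-Lusztig theory for
$\GL_2$}, Represent. Theory 27 (2023).

\bibitem[PS25]{PS25} C.~P\'epin and T.~Schmidt, \emph{Lubin-Tate moduli space of semisimple mod $p$
Galois representations for $\GL_2$ and Hecke modules}. Statements are numbered as cited in \cite{Dup26}.

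\bibitem[Ste14]{Ste14} G.~Stevenson, \emph{Subcategories of singularity categories via tensor actions},
Compos. Math. 150 (2014).

\bibitem[Vig04]{Vig04} M.-F.~Vign\'eras, \emph{Representations modulo $p$ of the $p$-adic group
$\GL(2,F)$}, Compos. Math. 140 (2004).

\bibitem[Vig05]{Vig05} M.-F.~Vign\'eras, \emph{Pro-$p$-Iwahori Hecke ring and supersingular
$\overline{\F}_p$-representations}, Math. Ann. 331 (2005).

\end{thebibliography}

\end{document}
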